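\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{protocol}{Protocol}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\bin}{\{0,1\}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\cV}{\mathsf{V}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\Ptime}{\mathsf{Ptime}}
\newcommand{\Vtime}{\mathsf{Vtime}}
\newcommand{\UIP}{\textsf{UIP}}
\newcommand{\GKR}{\textsf{GKR}}
\newcommand{\eq}{\mathrm{eq}}

\title{Batching Unambiguous Interactive Proofs\\ by Sampling and Folding}
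\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berger, Goyal, Hong and Kalai (FOCS 2025) proved that $k$ executions of a
public-coin unambiguous interactive proof (\UIP) with a low-depth verifier can
be replaced by a single \UIP{} whose communication depends only
polylogarithmically on $k$. We give a short proof of their theorem at full
strength. For a base protocol with $\ell$ rounds, $a$-bit messages and verifier
depth $D$, the batch protocol has $\tO(\ell+D)$ rounds and messages of
$\tO(a\ell)$ bits.

The earlier proof rests on a proof of proximity that folds a matrix repeatedly,
and much of its work goes into keeping distance from being lost in the folds.
We allow the loss, and repair it before each fold by asking for the checksum of
a few random rows. A correct answer restores the distance. An incorrect answer
is a false claim about few rows, which is what the verifier was trying to
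obtain. The only proof system used as a black box is the \GKR{} protocol.
\end{abstract}

\section{Introduction}

Checking $k$ statements one at a time costs $k$ times as much as checking one.
Batch verification asks whether interaction can bring the communication down to
roughly that of a single statement, while the honest prover remains efficient
and soundness holds against unbounded provers.

\paragraph{Unambiguous interactive proofs.}
Reingold, Rothblum and Rothblum \cite{RRR16} identified a property that makes
batching possible. An interactive proof is \emph{unambiguous} if a prover that
departs from its prescribed strategy is likely to be rejected, even when the
statement is true. The non-interactive case is $\mathsf{UP}$, the class of
$\mathsf{NP}$ languages with unique witnesses. Batching \UIP s is the main step
in their doubly efficient proofs for bounded space. Their batch protocol still
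communicates $\Omega(k)$ bits. For $\mathsf{UP}$, the dependence on $k$ was made
sublinear in \cite{RRR18} and polylogarithmic in \cite{RR20}.

\paragraph{The batching theorem.}
Berger, Goyal, Hong and Kalai \cite{BGHK25} obtained polylogarithmic dependence
on $k$ for public-coin \UIP s with low-depth verifiers. Their protocol
alternates between two tasks. \emph{Distance generation} turns a false claim
into one that is far from true. \emph{Instance reduction} turns a far claim into
a false claim about fewer instances. The second task is the hard one. For it
they develop an unambiguous matrix version of the interactive proof of proximity
of \cite{RR20}, which takes up Section~6 of their paper.

\subsection{Our Results}

We give a new proof of the main theorem of \cite{BGHK25}.

\begin{theorem}[Batch \UIP, informal]\label{thm:informal}
Suppose that $\cL$ has an $\ell$-round public-coin \UIP{} with $a$-bit messages,
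whose verdict is computed by a log-space uniform circuit of polylogarithmic
depth. Then $k$ statements of length $n$ in $\cL$ can be proved together by a
public-coin \UIP{} with $\ell\cdot\polylog(k,n,a,\ell)$ rounds and messages of
$a\ell\cdot\polylog(k,n,a,\ell)$ bits. The prover's overhead is polynomial, and
the verifier's time is quasi-linear in $k$.
\end{theorem}

The formal statement is Theorem~\ref{thm:main}. It implies every bound in
\cite[Theorem~6]{BGHK25}, including those on the verdict circuit, and slightly
improves several. Our contribution is the instance reduction protocol of
Section~\ref{sec:reduce}. Each of its steps consists of three messages, and its
analysis uses only elementary linear algebra and Chebyshev's inequality. The
doubly efficient proofs in \cite[Section~5]{BGHK25} are derived from the
batching theorem, and we do not repeat that derivation.

\subsection{Additional Related Work}

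We keep the outer loop of \cite{BGHK25}, which goes back to \cite{RRR18,RR20}.
Our distance generation is a streamlined version of theirs. It uses the
checksums and random continuations of \cite{RRR16}, together with two ideas of
\cite{BGHK25}: each continuation is treated as a separate instance, and the
transcripts are checked with \GKR.

Folding by a random linear combination was introduced to proofs of proximity by
Rothblum, Vadhan and Wigderson \cite{RVW13}; see \cite{Gol26} for a recent
exposition. The interpolation argument in Lemma~\ref{lem:fold} is a simple case
of arguments in \cite{RVW13,BKS18}. Folding a linear constraint with the help of
cross terms is a round of sumcheck \cite{LFKN92}, in the form used in
\cite{BCCGP16}. Spot-checking every level of a folding process is familiar from
FRI \cite{BBHR18}, and STIR and WHIR \cite{ACFY24,ACFY25} feed the results back
as new constraints. Those protocols rely on oracles sent by the prover. Here
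there are no oracles, and the spot checks serve to eliminate the one nearby
solution of a syndrome equation. We are not aware of an earlier use of this
step in batch verification.

Chen, Hong, Kalai and Xi \cite{CHKX26} recently gave simpler and stronger doubly
efficient proofs for bounded space. They bypass the batching of \UIP s, and they
use the proof of proximity of \cite{BGHK25} as a building block. To our
knowledge, no other proof of Theorem~\ref{thm:informal} has appeared.

\section{Technical Overview}

Fix a list of statements, together with verifier coins for each. The prescribed
answers form a matrix $W$ with one row per execution. The verifier cannot afford
to receive $W$, so it holds a system of linear equations that $W$ is claimed to
satisfy. The claim is \emph{$d$-far} if no solution can be reached by changing
at most $d$ rows of $W$. A \emph{checksum} is a syndrome with respect to a code
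of distance greater than $8d$. Once the equations include a checksum, at most
one solution lies within $4d$ rows of $W$.

\subsection{Creating Distance}

The parties replay each execution $\ell$ times, switching to fresh coins after
round $j$ in the $j$-th replay. In each round the prover sends only a checksum
of all the answers. These checksums leave at most one candidate near the true
matrix, and they determine it round by round. An incorrect candidate therefore
contains a deviating strategy for the base protocol, which is likely to be
rejected. One run of \GKR{} then yields a linear equation that the candidate
violates. The claim is now $d$-far, and the number of rows has grown by a factor
of $\ell$.

\subsection{Instance Reduction}

\paragraph{Folding loses distance.}
To fold a matrix $M$ with halves $M_0,M_1$ is to replace it by $M_0+cM_1$ for a
random scalar $c$. It is easy to fold the claim along with the matrix so that a
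$4d$-far claim becomes $d$-far. But we need logarithmically many folds, and
cannot lose a constant factor in each. The protocols of \cite{RR20,BGHK25}
prevent the loss by permuting $M_1$ randomly before the fold, and must then
transport the claim through the permutation.

\paragraph{Sampling restores it.}
Suppose that the claim is $d$-far but not $4d$-far. Then there is exactly one
solution $X^*$ within $4d$ rows of $M$, and it differs from $M$ in more than $d$
rows. The verifier samples an $\tO(1/d)$ fraction of the rows, which is enough
to hit one of them, and asks for the checksum of the sample.
\begin{itemize}
\item If the answer is correct, then $X^*$ is inconsistent with it. Adding the
answer to the claim makes the claim $4d$-far, and we can fold again.
\item If the answer is incorrect, then it is a false linear equation that
involves only an $\tO(1/d)$ fraction of the rows of the original matrix $W$.
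\end{itemize}
The verifier does not know which case occurred, so it both adds the answer to
the claim and records it for later. When only $d$ rows remain, a $d$-far claim
has no solution at all, and the prover is asked for one. To avoid rejection, the
prover must have made some recorded equation false. For a suitable
$d=\tO(\ell)$, the recorded equations together involve at most a $1/(2\ell)$
fraction of the rows, so the number of instances has been halved.

\subsection{Comparison with the Earlier Proof}

Since nothing is permuted, we do not need the almost $d$-wise independent
permutations of \cite{BGHK25}, nor the inner \GKR{} executions, curve fitting,
resampling of evaluation points and emptiness tests that accompany each of their
folds. Since every claim contains a fixed checksum, there is only one candidate
to rule out, so \GKR{} is run without parallel repetition and without a union
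bound over a ball. The last iteration needs no separate protocol.

We also dispense with succinct descriptions of sets and circuits. Our verifier
writes out its lists and equations, which fits within the time bound of the
theorem. In particular, we do not implement instance reduction in sublinear
time, as a proof of proximity would.

\section{Preliminaries}

We use the following conventions.
\begin{itemize}
\item Logarithms are binary. We write $(A;B)$ for $A$ stacked above $B$, and
$(A\mid B)$ for $A$ placed to the left of $B$. Two matrices are
\emph{$t$-close} if they differ in at most $t$ rows.
\item Circuits are Boolean with fan-in two, and size counts input gates. The
generator of a log-space uniform family receives all numerical parameters in
unary.
\item The field is $\FF=\mathrm{GF}(2)[t]/(t^f+t^{f/2}+1)$, where $f$ has the
form $2\cdot3^j$; this polynomial is irreducible \cite[Theorem~1.1.28]{vL99}.
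For $0\le i<2^f$, let $\theta_i\in\FF$ be the element whose coefficients are the
bits of $i$.
\item The parameter $d\ge2$ is a power of two, and $\lambda$ is a positive
integer. The rows of a matrix are divided into \emph{blocks} of $d/2$
consecutive rows, and likewise the columns of a matrix that multiplies it.
\end{itemize}

\subsection{Unambiguous Interactive Proofs}

In an $(\ell,a,b,\Ptime,\Vtime)$-protocol there are $\ell$ rounds. In round $r$
the verifier sends a uniform $q_r\in\bin^b$, and the prover answers with $a$
bits. The prescribed prover $\cP$ is deterministic, and $\cP(x,q)\in\bin^{a\ell}$
denotes its answers on input $x$ and coins $q=(q_1,\dots,q_\ell)$. The verdict on
answers $w$ is $\cV(x,q,w)$. The parties run in time $\Ptime$ and $\Vtime$. The
prover may have an auxiliary input, such as a witness, which stays attached to
$x$ and is omitted from the notation. Cheating provers are unbounded and,
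without loss of generality, deterministic.

\begin{definition}[\UIP{} \cite{RRR16,BGHK25}]\label{def:uip}
The protocol is an \emph{$\epsilon$-unambiguous} \UIP{} for $\cL$ if the
following hold for every $x$.
\begin{itemize}
\item \textbf{Prescribed Completeness:} For all $q$, we have
$\cV(x,q,\cP(x,q))=1$ if and only if $x\in\cL$.
\item \textbf{Unambiguity:} Fix any $r$ and any $q_{\le r}$. A strategy that, on
these coins, first differs from $\cP$ in round $r$ is accepted with probability
at most $\epsilon$ over $q_{>r}$.
\end{itemize}
\end{definition}

Our sub-protocols transform one claim into another. For each kind of claim we
will say which claims are \emph{good} and which are \emph{bad}. No claim is
both, but a claim may be neither.

\begin{definition}[Reduction]\label{def:red}
Consider a public-coin protocol that starts from a claim and ends with the
verifier rejecting or outputting a claim. The prover \emph{escapes} if the
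verifier outputs a claim that is not bad. The protocol is a \emph{reduction with
error $\delta$} if:
\begin{enumerate}[label=(R\arabic*)]
\item On a good input, the prescribed prover always obtains a good output.
\item On a bad input, every prover escapes with probability at most $\delta$.
\item On a good input, conditioned on any partial transcript that ends with the
prover's first deviation, the prover escapes with probability at most $\delta$.
\end{enumerate}
\end{definition}

Reductions compose, and their errors add. Indeed, the stage containing the first
deviation starts from a good claim by (R1), so (R3) applies to it. Once a claim
is bad, (R2) applies to the next stage.

We allow messages of varying length and early rejection. To meet the format of
Definition~\ref{def:uip}, postpone rejection to the end, pad answers with zeros
that the verifier checks, and pad coins with bits that it ignores. A long answer
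may also be cut into pieces separated by ignored coins. These changes preserve
(R1)--(R3), as one sees by fixing all the ignored coins.

\subsection{The \GKR{} Protocol}

The multilinear extension of $w\in\bin^{2^\mu}$ is
\[
\hat w(z)=\sum_{u\in\bin^\mu}\eq(z,u)\,w_u,\qquad
\eq(z,u)=\prod_{t=1}^{\mu}\bigl(z_tu_t+(1-z_t)(1-u_t)\bigr).
\]

\begin{theorem}[\GKR{} \cite{GKR15}; see also \cite{Gol17}, and \cite{JKKZ21}
for unambiguity]\label{thm:gkr}
Let $\Phi$ belong to a log-space uniform family of circuits, and have $2^\mu$
inputs, size $s$ and depth $\Delta$. There is a public-coin protocol in which
the prescribed prover holds an input $w$, and the verifier, without access to
$w$, either rejects or outputs $(z,v)\in\FF^\mu\times\FF$. Say that $w$
\emph{survives} if the verifier outputs a pair with $\hat w(z)=v$. For every
$w$, with $\epsilon_{\GKR}=\Delta\cdot\polylog(s)/|\FF|$:
\begin{enumerate}[label=(\roman*)]
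\item If $\Phi(w)=1$ and the prover follows the strategy prescribed for $w$,
then $w$ survives.
\item If $\Phi(w)=0$, then against any prover $w$ survives with probability at
most $\epsilon_{\GKR}$.
\item If $\Phi(w)=1$, then conditioned on any partial transcript ending with the
first deviation from the strategy prescribed for $w$, it survives with
probability at most $\epsilon_{\GKR}$.
\end{enumerate}
There are $\Delta\cdot\polylog(s)$ rounds, with messages of $\polylog(s)$ field
elements. The prover runs in time $\poly(s,f)$. The verifier's output is
computed in time $\Delta\cdot\poly(\log s,f)$, and by a log-space uniform
circuit of that size and of depth $\poly(\log s,f)$.
\end{theorem}

\begin{remark}
The same black box is the starting point of \cite{BGHK25} (their Theorem~3); we
state it with extra polylogarithmic slack. The properties are easiest to see in
the variant of \cite{Gol17}, where the wiring is given by formulas of size
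$\polylog(s)$, which can be arithmetized over any field. Each answer can be
taken to be a univariate polynomial that is then evaluated at a fresh point,
which is why (iii) holds whatever the earlier coins were. Each check involves
$\polylog(s)$ field elements, and the checks can be made in parallel.
\end{remark}

\subsection{Checksums and Samples}

For $N\le|\FF|$, let $H$ be the $8df\times N$ \emph{Boolean} matrix whose column
$i$, for $0\le i<N$, lists the bits of $1,\theta_i,\dots,\theta_i^{8d-1}$. This
is a BCH parity-check matrix. The \emph{checksum} of a matrix $X$ over $\FF$ is
$HX$, where $N$ is understood to be the number of rows of $X$.

\begin{lemma}[Checksums]\label{lem:cksum}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Two $8d$-close matrices over $\FF$ with the same checksum are equal.
\item If $X$ is $d$-close to a Boolean matrix and $HX$ is Boolean, then $X$ is
Boolean.
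\end{enumerate}
\end{lemma}
\begin{proof}
By the Vandermonde determinant, any set of at most $8d$ columns of $H$ is
independent over $\mathrm{GF}(2)$. Rank is unchanged by field extension, so it
is independent over $\FF$, which gives (i). For (ii), square every entry of $X$.
Squaring is additive and fixes $0$ and $1$, so the result is $d$-close to $X$
and has the same checksum. By (i) it equals $X$, so $X$ is Boolean.
\end{proof}

\begin{lemma}[Two-point sampling \cite{CG89}]\label{lem:sample}
Let $N$ be a power of two with $d<N\le|\FF|$. From $2\lambda$ uniform field
elements one can compute a set $Q$ of rows, containing at most $\lambda$ rows of
each block, that misses any fixed set $E$ of more than $d$ rows with probability
at most $2^{-\lambda}$.
\end{lemma}
\begin{proof}
Choose $\xi,\eta\in\FF$ uniformly. From block number $t$, take the row whose
offset is given by the low $\log(d/2)$ bits of $\xi\theta_t+\eta$. The offsets
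are uniform and pairwise independent. Hence the number of chosen rows in $E$ has
mean $\nu=2|E|/d>2$ and variance at most $\nu$. By Chebyshev's inequality it is
zero with probability at most $1/\nu<1/2$. Let $Q$ be the union of $\lambda$
independent such choices.
\end{proof}

\section{The Batch \UIP}

Let $\cL^{\otimes k}$ be the set of $k$-tuples of equal-length strings in $\cL$,
and let $n$ denote their length. From now on $\tO$ hides factors
$\poly(\sigma)\cdot\polylog(k,n,a,\ell)$.

\begin{theorem}[Formal version of Theorem~\ref{thm:informal}]\label{thm:main}
Let $\cL$ have a public-coin $\epsilon$-unambiguous
$(\ell,a,b,\Ptime,\Vtime)$-\UIP{} with $b\le a$, whose verdict is computed by a
log-space uniform circuit of size $S$ and depth $D$. Put
\[
\Gamma=k\ell(n+a\ell)+a\ell(\ell^2+D).
\]
For all $k\ge2$ and $\sigma\ge1$, the language $\cL^{\otimes k}$ has a
public-coin \UIP{} with a log-space uniform verdict circuit and with the
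parameters in the middle column below.
\end{theorem}

\begin{center}\small
\begin{tabular}{lll}
\toprule
 & Theorem~\ref{thm:main} & \cite[Theorem~6]{BGHK25}\\
\midrule
Unambiguity error & $\lceil\log k\rceil\,\epsilon+2^{-\sigma}$
  & $2\log k\cdot(\epsilon+2^{-\sigma})$\\
Rounds & $\tO(\ell+D)$ & $\tO(\ell D\log S)$\\
Message length & $\tO(a\ell)$ & $\tO(a\ell+\poly(\ell))$\\
Prover time & $\tO(k\ell\cdot\Ptime+\poly(k,S))$
  & $\tO(k\ell\cdot\Ptime+\poly(k,a,\ell,S))$\\
Verifier time & $\tO(\Gamma)$ & $\tO(\ell\cdot\Vtime+\Gamma_0)$\\
Verdict size & $\tO(\Gamma)$ & $\tO(\ell S+\Gamma_0)$\\
Verdict depth & $\tO(1)$ & $D+\tO(1)$\\
\bottomrule
\end{tabular}
\end{center}
In the last column, $\Gamma_0=a\ell^2(kn+D\log S)+a^2\poly(\ell)$, which
dominates $\Gamma$.

\subsection{Our Ingredients}

\paragraph{Parameters.}
We may assume that $k$, $\ell$ and $a$ are powers of two, by repeating
statements and by adding dummy rounds and dummy answer bits that the verdict
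requires to be zero. For a sufficiently large integer constant $\kappa$, put
\[
L=a\ell,\qquad m=\log(k\ell),\qquad
\lambda=\kappa\bigl(\sigma+\lceil\log(kS)\rceil\bigr).
\]
Let $f$ be the least number $2\cdot3^j\ge\lambda$, and let $d$ be the least
power of two with $d\ge4\ell\lambda m$. We have $S\ge n+a\ell$, and uniformity
gives $S=\poly(n,a,\ell)$. Thus $m,\lambda,f=\tO(1)$, $d=\tO(\ell)$ and
$|\FF|\ge k\ell$.

\paragraph{Claims.}
For a list $\Lambda$ of pairs $(x,q)$, let $W_\Lambda$ be the Boolean matrix
with $L$ columns whose rows are the prescribed answers $\cP(x,q)$. We use two
kinds of claims, with coefficients in $\FF$.
\begin{itemize}
\item A \emph{batch claim} is a triple $(\Lambda,G,Z)$. It is good if every
statement in $\Lambda$ belongs to $\cL$ and $GW_\Lambda=Z$. Otherwise it is bad.
\item A \emph{checksummed claim} about a matrix $W$ is a pair $(U,Y)$ in which
the rows of $U$ include those of $H$. It is good if $UW=Y$. It is bad if no
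matrix $X$ over $\FF$ that is $d$-close to $W$ satisfies $UX=Y$.
\end{itemize}

\paragraph{Efficiency.}
Call a reduction \emph{efficient} if it has $\tO(\ell+D)$ rounds and messages of
$\tO(a\ell)$ bits; its prover, given the prescribed answers, runs in time
$\tO(\poly(k,S))$; and its verifier is computed in time $\tO(\Gamma)$ and by a
log-space uniform circuit of size $\tO(\Gamma)$ and depth $\tO(1)$. Outside
\GKR, our verifier consists of $\tO(1)$ layers of entrywise operations on
$\tO(1)$-bit values, sums, prefix sums and multiplexers. All of these have
uniform circuits of quasi-linear size and depth $\tO(1)$, so it will suffice to
count operations.

\begin{lemma}[Distance Generation]\label{lem:dist}
Let $(\Lambda,G,Z)$ be a batch claim, where $g=|\Lambda|\le k$ is a power of two
and $G$ has at most $8dfm$ rows. Protocol~\ref{prot:dist} is an efficient
reduction from it to a checksummed claim $(U,Y)$ about $W_{\Lambda^+}$, with
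error $\epsilon+\poly(k,S,\lambda)\,2^{-\lambda}$. The list $\Lambda^+$ consists
of $g\ell$ pairs with the same statements as $\Lambda$, and $U$ has $8df+1$
rows.
\end{lemma}

\begin{lemma}[Instance Reduction]\label{lem:reduce}
Let $(U,Y)$ be a checksummed claim about $W\in\FF^{N\times L}$, where
$N\le k\ell$ is a power of two and $U$ has $\tO(\ell)$ rows.
Protocol~\ref{prot:reduce} is an efficient reduction from it to an equation
$GW=Z$, which is good if it holds and bad otherwise. The error is at most
$3m2^{-\lambda}$. The matrix $G$ has at most $8dfm$ rows, and at most
$\lambda m$ nonzero columns in each block. If $N\le d$, then $G$ has no rows.
\end{lemma}

\subsection{Our Construction}

We first derive Theorem~\ref{thm:main} from the two lemmas.

\begin{protocol}[Batch \UIP]\label{prot:main}
The input is $(x_1,\dots,x_k)$.
\begin{enumerate}
\item The prover sends a bit saying whether all $x_i$ belong to $\cL$. If the
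bit is $0$, the verifier rejects, and the prescribed prover sends only zeros
from then on.
\item Let $\Lambda=((x_i,0^{b\ell}))_{i\le k}$, and let $G$ and $Z$ have no
rows.
\item Repeat the following.
\begin{enumerate}[label=(\alph*)]
\item Run Protocol~\ref{prot:dist} on $(\Lambda,G,Z)$ to obtain $\Lambda^+$ and
$(U,Y)$.
\item Run Protocol~\ref{prot:reduce} on $(U,Y)$ to obtain a new equation
$GW_{\Lambda^+}=Z$.
\item If $|\Lambda^+|\le d$, accept.
\item Otherwise, keep $d/(4\ell)$ entries from each block of $\Lambda^+$: those
at which $G$ has a nonzero column, and as many of the earliest other entries as
needed. Let $\Lambda$ be the list of kept entries, and delete the remaining
columns of $G$.
\end{enumerate}
\end{enumerate}
\end{protocol}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Step~(d) is possible because $\lambda m\le d/(4\ell)$. It keeps a $1/(2\ell)$
fraction of $\Lambda^+$, so each iteration halves $|\Lambda|$. Since
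$2\ell\le d$, there are at most $\log k$ iterations.

Deleting zero columns does not change the equation. If the equation is false,
the new batch claim is bad. If it is true and the iteration began with a good
claim, the new batch claim is good. Thus each iteration is a reduction between
batch claims. In the last iteration the equation is empty, so to escape is to be
accepted. The whole loop is therefore a reduction with error at most
\[
\delta=\log k\cdot\bigl(\epsilon+\poly(k,S,\lambda)\,2^{-\lambda}
+3m2^{-\lambda}\bigr)\le\epsilon\log k+2^{-\sigma},
\]
provided that $\kappa$ is large enough. Its initial claim is good if the input
is in $\cL^{\otimes k}$, and bad otherwise.

\paragraph{Prescribed Completeness.}
On an input in $\cL^{\otimes k}$, the prescribed prover is always accepted by
(R1). On any other input it is rejected in Step~1.

\paragraph{Unambiguity.}
On an input in $\cL^{\otimes k}$, a deviation in Step~1 is rejected, and a later
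first deviation is accepted with probability at most $\delta$ by (R3). On any
other input, a prover that is not rejected in Step~1 has deviated there. It then
enters the loop with a bad claim and with all the coins of the loop still to be
drawn, so (R2) gives the bound $\delta$.

\paragraph{Complexities.}
The prover computes its first bit by running and checking the base protocol on
each $x_i$ with all-zero coins. In the loop it runs $\cP$ a total of $O(k\ell)$
times. In Step~(d), the verifier finds the kept positions by prefix sums and
applies $d/(4\ell)=\tO(1)$ multiplexers to each block. Each entry, with its
column of $G$, has $\tO(n+a\ell)$ bits, so this costs $\tO(k\ell(n+a\ell))$.
Checking the padding of the messages costs $\tO(a\ell(\ell+D))$. The rest is
$\tO(1)$ efficient reductions.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dist}: Distance Generation}

Write $\Lambda=((x_i,q^i))_{i\le g}$. Given fresh coins
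$q'=(q'_1,\dots,q'_\ell)$, let
\[
\Lambda^+=\bigl((x_i,q^{i,j})\bigr)_{i\le g,\ j\le\ell},\qquad
q^{i,j}=(q^i_{\le j},\,q'_{>j}).
\]
Put $N=g\ell$ and $W=W_{\Lambda^+}=(W^{(1)}\mid\cdots\mid W^{(\ell)})$, where
$W^{(r)}$ holds the answers of round $r$. Note that $W^{(r)}$ depends on $q'$
only through $q'_{\le r}$.

Let $\Phi$ be the circuit that takes a Boolean $N\times L$ matrix $X$ and the
public data $p=(\Lambda^+,G,Z)$, and checks the following conditions.
\begin{enumerate}[label=(\alph*)]
\item For all $i,j$, row $(i,j)$ of $X$ is accepted by $\cV$ on $(x_i,q^{i,j})$.
\item For all $i$ and $r\le j$, rows $(i,j)$ and $(i,r)$ have the same answer in
round $r$.
\item The rows $(i,\ell)$, for $i\le g$, form a matrix $X^\circ$ with
$GX^\circ=Z$.
\end{enumerate}
This circuit is log-space uniform, with size $\poly(k,S,\lambda)$ and depth
$D+\tO(1)$. We omit $p$ from the notation. The matrix $W$ always satisfies (b),
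and $W^\circ=W_\Lambda$. By the prescribed completeness of the base protocol,
$\Phi(W)=1$ exactly when the input claim is good.

The input $w$ of $\Phi$ lists $X$ row by row, then $p$, then zeros up to a power
of two. As $N$ and $L$ are powers of two, the index of an entry of $X$ consists
of leading zeros, its row number and its column number. The product defining
$\eq$ splits accordingly, so
\[
\hat w(z)=\alpha^{\top}X\beta+v_0,
\]
where $\alpha\in\FF^N$, $\beta\in\FF^L$ and $v_0\in\FF$ depend only on $z$ and
$p$.

\begin{protocol}[Distance Generation]\label{prot:dist}
\leavevmode
\begin{enumerate}
\item For $r=1,\dots,\ell$, the verifier sends $q'_r$, and the prover sends a
Boolean matrix $C^{(r)}$, prescribed to be $HW^{(r)}$. Let
$C=(C^{(1)}\mid\cdots\mid C^{(\ell)})$.
\item The parties run \GKR{} on $\Phi$, with the prescribed prover using $X=W$.
The verifier obtains $(z,v)$ and computes $\alpha,\beta,v_0$.
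\item The prover sends a row vector $y$, prescribed to be $\alpha^\top W$. The
verifier rejects unless $y\beta+v_0=v$. It outputs $\Lambda^+$,
$U=(H;\alpha^\top)$ and $Y=(C;y)$.
\end{enumerate}
\end{protocol}

\paragraph{Prescribed Completeness.}
Property (R1) follows from Theorem~\ref{thm:gkr}(i).

\paragraph{Soundness and Unambiguity.}
By Lemma~\ref{lem:cksum}, at most one matrix $X^{(r)}$ is $d$-close to $W^{(r)}$
and has checksum $C^{(r)}$, and it is Boolean. If all of these exist, let
$X=(X^{(1)}\mid\cdots\mid X^{(\ell)})$. This matrix is fixed before Step~2, and
it is the only possible solution of the output claim that is $d$-close to $W$.
So the prover escapes only if $X$ exists, $\alpha^\top X=y$, and the verifier's
checks pass. These conditions imply that $X$ survives Step~2. There are two
cases.

\emph{All checksums are correct.} Then $X=W$. If the input is bad, then
$\Phi(W)=0$, and $W$ survives with probability at most $\epsilon_{\GKR}$. If the
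input is good and the first deviation is in Step~2, the same bound follows from
Theorem~\ref{thm:gkr}(iii). If it is in Step~3, then $\alpha^\top W\ne y$, and
the prover does not escape.

\emph{Some checksum is incorrect.} Let $C^{(r)}$ be the first, and condition on
the transcript up to and including it. We show that
\[
\Pr[X\text{ exists and }\Phi(X)=1]\le\epsilon.
\]
We have $X^{(t)}=W^{(t)}$ for $t<r$. We may assume that $X^{(r)}$ exists, in
which case it differs from $W^{(r)}$ in some row $(i,j)$. If $j>r$, then rows
$(i,j)$ and $(i,r)$ of $W^{(r)}$ are equal, so either condition~(b) already
fails or $X^{(r)}$ is also wrong in row $(i,r)$. We may therefore assume that
$j\le r$. The coins of row $(i,j)$ after round $r$ are then $q'_{>r}$, which
have not yet been drawn. Each $X^{(t)}$ is determined by $q'_{\le t}$. Hence
answering in round $t$ with row $(i,j)$ of $X^{(t)}$, or with zeros if $X^{(t)}$
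does not exist, is a strategy for the base protocol on $x_i$. It first deviates
in round $r$, so it is accepted with probability at most $\epsilon$, and
condition~(a) gives the displayed bound. When $\Phi(X)=0$, the matrix $X$
survives with probability at most $\epsilon_{\GKR}$.

Together the two cases give (R2) and (R3), with error
$\epsilon+\epsilon_{\GKR}\le\epsilon+\poly(k,S,\lambda)\,2^{-\lambda}$.

\paragraph{Complexities.}
Step~1 has $\ell$ rounds with answers of $8dfa=\tO(a\ell)$ bits. Step~2 has
$\tO(D)$ rounds with messages of $\tO(1)$ bits, and $y$ has $\tO(a\ell)$ bits.
The verifier writes out $\Lambda^+$, $U$ and $Y$, and computes $\alpha$, $\beta$
and $v_0$ term by term, at a cost of $\tO(k\ell(n+a\ell))$. The \GKR{} verifier
adds $\tO(D)$. The prover's time is $\poly(k,S,\lambda)$. \qed

\subsection{Proof of Lemma~\ref{lem:reduce}: Instance Reduction}
\label{sec:reduce}

The protocol maintains a matrix $M$, known to the prescribed prover, and a
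checksummed claim $(U,Y)$ about it. Initially $M=W$. We write $M=(M_0;M_1)$ for
its upper and lower halves. For a set $Q$ of rows, $H_Q$ denotes $H$ with the
columns outside $Q$ set to zero.

\begin{protocol}[Instance Reduction]\label{prot:reduce}
While $M$ has more than $d$ rows, perform the following \emph{step}.
\begin{enumerate}
\item The verifier sends the coins for a sample $Q$ of the rows of $M$, as in
Lemma~\ref{lem:sample}. Split the columns of $(U;H_Q)$ in half, writing
$(U;H_Q)=(A\mid B)$.
\item The prover sends five matrices, prescribed to be
\[
C_Q=H_QM,\qquad C_0=HM_0,\qquad C_1=HM_1,\qquad K_0=BM_0,\qquad K_1=AM_1.
\]
The verifier \emph{records} the equation $H_QM=C_Q$, and sets $T=(Y;C_Q)$.
\item The verifier sends a uniform $c\in\FF$, and the parties update
\[
M\gets M_0+cM_1,\qquad U\gets(H;\ cA+B),\qquad
Y\gets(C_0+cC_1;\ K_0+cT+c^2K_1).
\]
\end{enumerate}
When $M$ has at most $d$ rows, the prover sends a matrix $X$, prescribed to be
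$M$, and the verifier rejects unless $UX=Y$. It outputs the recorded equations,
rewritten as a single equation $GW=Z$.
\end{protocol}

\paragraph{The output equation.}
Number rows from $0$, and consider a step in which $M$ has $N'$ rows. Row $u$ of
$W$ contributes only to row $u\bmod N'$ of $M$. Its coefficient is the product
of the challenges $c$ from the earlier steps in which it contributed to the
lower half. So $H_QM=G_QW$, where column $u$ of $G_Q$ is this coefficient times
column $u\bmod N'$ of $H_Q$. Since $d/2$ divides $N'$, the matrix $G_Q$ has at
most $\lambda$ nonzero columns in each block. There are at most $m$ steps, and
stacking the matrices $G_Q$ and $C_Q$ gives $G$ and $Z$ of the required shape.

\paragraph{Folding.}
After the prover's message in a step, the verifier has been told that
$X=(X_0;X_1)=M$ solves the system
\begin{equation}\label{eq:before}
HX_0=C_0,\quad HX_1=C_1,\quad BX_0=K_0,\quad AX_0+BX_1=T,\quad AX_1=K_1.
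\end{equation}
The fourth equation says that $UX=Y$ and $H_QX=C_Q$. The updated claim is the
system
\begin{equation}\label{eq:after}
HX'=C_0+cC_1,\qquad (cA+B)X'=K_0+cT+c^2K_1.
\end{equation}

\begin{lemma}[Folding]\label{lem:fold}
Suppose that no solution of \eqref{eq:before} is $4d$-close to $M$. Then, for
all but at most two values of $c$, no solution of \eqref{eq:after} is $d$-close
to $M_0+cM_1$.
\end{lemma}
\begin{proof}
Suppose that such a solution $X'_c$ exists for three distinct values
$c_1,c_2,c_3$. Define $X_0$ and $X_1$ by requiring $X_0+cX_1=X'_c$ for
$c\in\{c_1,c_2\}$. Outside a set of at most $2d$ rows, $X'_c$ agrees with
$M_0+cM_1$ for both of these values, and there $X_0$ agrees with $M_0$ and $X_1$
with $M_1$. Thus $X=(X_0;X_1)$ is $4d$-close to $M$, and $X_0+c_3X_1$ is
$2d$-close to $M_0+c_3M_1$.

The equation $H(X_0+cX_1)=C_0+cC_1$ holds for two values of $c$, so $HX_0=C_0$
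and $HX_1=C_1$. The matrices $X_0+c_3X_1$ and $X'_{c_3}$ therefore have the same
checksum. They are $3d$-close, so they are equal by Lemma~\ref{lem:cksum}. It
follows that
\[
(cA+B)(X_0+cX_1)=K_0+cT+c^2K_1
\]
for three values of $c$. Both sides have degree at most two in $c$, and
comparing coefficients gives the last three equations of \eqref{eq:before}. So
$X$ solves \eqref{eq:before}, a contradiction.
\end{proof}

Call the verifier's state \emph{good} if the current claim is good and all
recorded equations hold. Call it \emph{bad} if the current claim is bad or some
recorded equation fails. We show that each step is a reduction between states,
with error $2^{-\lambda}+2/|\FF|\le3\cdot2^{-\lambda}$.

\paragraph{Prescribed Completeness.}
From a good state, the prescribed messages make $M$ a solution of
\eqref{eq:before}. Expanding the product shows that $M_0+cM_1$ solves
\eqref{eq:after}. This is (R1).

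\paragraph{Soundness and Unambiguity.}
If an equation recorded earlier is false, or if $C_Q\ne H_QM$, then the new
state is bad. Otherwise it suffices to establish the hypothesis of
Lemma~\ref{lem:fold}, since $c$ is drawn after the prover's message. Because $U$
contains $H$, Lemma~\ref{lem:cksum} shows that at most one solution $X^*$ of
$UX=Y$ is $4d$-close to $M$. It is determined before $Q$ is drawn, and no other
matrix $4d$-close to $M$ can solve \eqref{eq:before}. We must rule out $X^*$, if
it exists.
\begin{itemize}
\item \emph{The claim is bad.} Then $X^*$ differs from $M$ in more than $d$
rows. Except with probability $2^{-\lambda}$, the sample $Q$ contains one of
them. In that case $H_Q(X^*-M)$ is the checksum of a nonzero matrix with at most
$4d$ nonzero rows, so it is nonzero. Hence $H_QX^*\ne H_QM$, and $X^*$ violates
\eqref{eq:before} whenever $C_Q=H_QM$. This gives (R2).
\item \emph{The state is good and the prover deviates.} Then $X^*=M$. One of the
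five matrices is incorrect, so $M$ violates \eqref{eq:before}, whatever $Q$ is.
This gives (R3).
\end{itemize}

At the end $M$ has at most $d$ rows, so every matrix of its shape is $d$-close
to it. A bad claim then has no solution, and a good claim has $M$ as its only
solution, by Lemma~\ref{lem:cksum}. So the final message is a reduction with
error $0$ from the state to the output equation. Composing it with the at most
$m$ steps gives total error at most $3m2^{-\lambda}$.

\paragraph{Complexities.}
Each step adds $16df$ rows to $U$, so $U$ always has $\tO(\ell)$ rows. Every
prover message thus has $\tO(a\ell^2)$ bits. Cutting each into $\ell$ pieces
gives $\tO(\ell)$ rounds with messages of $\tO(a\ell)$ bits. The matrices $U$,
$H_Q$ and $G$ have $\tO(k\ell^2)$ entries, and $Y$ and $Z$ have $\tO(a\ell^2)$
entries. The verifier spends $\tO(1)$ operations on each entry in each step. The
final check multiplies an $\tO(\ell)\times d$ matrix by a $d\times L$ matrix, at
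a cost of $\tO(a\ell^3)$. The prover only computes matrix products of size
$\poly(k,S,\lambda)$. \qed

\end{document}
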